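\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ev}{\sum_{\rm ev}}

\begin{document}
\title{A Proof of Non-locality for Plastic Events in a Lattice Model of Amorphous Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of amorphous solids under athermal quasistatic shear indicate that plastic events grow with the size of the system. The existing explanations rely on mean-field approximations or on scaling assumptions. We prove non-locality, without either, for the elasto-plastic lattice model with random thresholds and Eshelby interactions on $N=L^d$ sites, $d=2,3$. Let $S$ be the total slip in an event and $\ell$ the linear extent of the set of sites that slip. For thresholds with a bounded hazard rate we show that $\av{\ell}\av{S}\ge cL$, and that events with $\ell S\le\varepsilon L$ carry at most a fraction $C/\ln(1/\varepsilon)$ of the plastic strain. For exponential, Weibull and Gaussian thresholds the mean spanned volume $\av{\ell^d}$ grows faster than $N^a$ for every $a<1/(d+1)$, and events spanning less than $N^a$ carry a vanishing fraction of the plastic strain. The mean energy drop diverges at least as $\ln L/\ln\ln L$; its scaling exponent is not determined.
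\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Theories of amorphous plasticity commonly start from rearrangements of a few particles \cite{Argon,FL}. Such rearrangements interact elastically, and one may ask whether a complete plastic event remains localized in a large sample. Maloney and Lema\^{\i}tre \cite{ML} observed events that cross the simulation cell. Lerner and Procaccia \cite{LP} found that the mean energy drop grows as $N^\alpha$ with $\alpha\approx0.37$, and that measures counting only the irreversibly rearranged particles grow with similar exponents. They concluded from these two-dimensional simulations that the plastic deformation is itself non-local.

The numerical evidence has since become extensive, both for particles \cite{KLP,SMR} and for elasto-plastic lattice models \cite{Tal,LLRW,TVM,RMP}, and the triggering of remote sites has been observed directly \cite{Richard}. The accepted explanation concerns the density $P(x)$ of sites that are a stress $x$ away from yielding. Lin et al.\ \cite{Lin} argued that $P(x)\sim x^\theta$ with $\theta>0$, and M\"uller and Wyart \cite{MW} related such pseudogaps to large avalanches in general. Later simulations found a plateau at small $x$ whose height decreases with $N$ \cite{TVM,FJ,KRR}.

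The theoretical support is less complete. Mean-field models \cite{LC,LW} replace the elastic interaction by uncorrelated noise. The stability argument of \cite{Lin} assumes a power law for $P(x)$ and a uniform distribution of soft sites around an event. For an interaction decaying as $r^{-d}$ its bound reduces to $\theta\ge0$, and only a logarithmic divergence speaks against $\theta=0$. Uniformity is a serious assumption, because the soft sites are positioned by earlier events and the interaction changes sign with direction. We know of no proof, in a finite-dimensional model with Eshelby interactions, that the mean event size is even unbounded.

Here we supply such a proof, together with power-law lower bounds on the extent of the events. As in \cite{LP}, the measures of size involve only the sites that yield. We keep the physical idea of \cite{Lin,MW} that an event endangers distant soft sites. The new step is to use the same sites in two roles: those that can start an event are also those that a weak distant kick can trigger. This gives a quadratic form that can be bounded from below for \emph{every} arrangement of the soft sites, so that the steady state need not be known. The results concern the lattice model, and they do not include a value of $\alpha$.

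The model is defined in the next subsection. Section~\ref{tools} estimates the probability that an event remains localized. In Sect.~\ref{mean} we bound the mean extent and the mean stress and energy drops. Since a mean can be dominated by events that contribute little to the flow, Sect.~\ref{flow} applies the stricter test of weighting events by their plastic strain. Section~\ref{power} converts the bounds into power laws for the extent alone, and Sect.~\ref{summary} states what remains open.

\subsection{Model Description}
\label{model}

We use the scalar automaton with random thresholds and synchronous updates, cf.\ \cite{TVM,RMP}. The sites form a periodic cubic lattice with $N=L^d$, $d=2$ or $3$, and $|x|$ is the periodic distance in the maximum norm. The shear modulus is unity. At applied strain $\gamma$ and plastic strain field $u$ the stress is
\begin{equation}
\sigma=\gamma-Au .
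\end{equation}
Here $A$ is the convolution whose Fourier multiplier is the lattice form of the Eshelby propagator \cite{Picard},
\begin{equation}
\hat A(q)=\frac{4Q_1Q_2}{Q^2}+\frac{Q_3}{Q},\qquad \hat A(0)=1,
\label{symbol}
\end{equation}
with $Q_i=2-2\cos q_i$, $Q=\sum_iQ_i$, and $Q_3=0$ for $d=2$. Note that $0\le\hat A\le1$. A unit slip at the origin changes the stress at $x$ by $G(x)=-A(x)$.

Each site carries an independent threshold $Y\ge y_0>0$. We assume that $Y$ has a bounded density and a non-decreasing hazard rate
\[
h(y)=-\frac{d}{dy}\ln\Prob(Y>y).
\]
This covers uniform laws, shifted exponential laws, shifted Weibull laws of shape at least one, and Gaussians truncated at $y_0$.

Starting from $\gamma=0$ and $u=0$, the strain is raised until some site $z$, the epicenter, reaches its threshold. An event then proceeds in sweeps at fixed $\gamma$. In each sweep every site with $\sigma_x\ge Y_x$ slips, $u_x\to u_x+\delta$, and receives a new independent threshold. The amplitudes $\delta$ are drawn independently from a law on $[\delta_-,\delta_+]$, where $0<\delta_-\le\delta_+<2y_0$. Loading resumes when all sites are stable.

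The size $S$ of an event is the sum of its slips, so the mean stress $\bar\sigma$ drops by $\Delta\sigma=S/N$. Its extent $\ell$ is one plus the largest distance from $z$ to a slipped site. Thus $\ell^d$ is, within a factor $2^d$, the volume of the smallest cube containing the slipped sites, which need not be connected. With $\ev$ running over the events up to strain $\Gamma$, we define
\begin{equation}
\av{X}=\frac{\E\ev X}{\E\ev 1},\qquad
\phi[\mathcal P]=\frac{\E\ev S\,{\bf 1}_{\mathcal P}}{\E\ev S}.
\end{equation}
The second quantity is the fraction of the plastic strain carried by events with property $\mathcal P$.

Throughout, $c$ and $C$ are positive constants that may change from line to line and depend only on $d$ and the laws of $Y$ and $\delta$. All results hold for $L\ge L_0$ and $\Gamma\ge\Gamma_0$, where $L_0$ and $\Gamma_0$ are constants of the same kind. Being uniform in $\Gamma$, they apply to steady flow, $\Gamma\to\infty$, without an assumption of ergodicity.

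We need three properties of the kernel, which are derived in the Appendix. Write $x=(x_1,x_\perp)$ and, for a small constant $\kappa$, define the cone
\[
\cone=\{x:\ |x_\perp|\le\kappa|x_1|+1,\ |x|\le\kappa L\}.
\]
There is an integer constant $C_1\ge1$ such that
\begin{align}
|G(x)|&\le C|x|^{-d}\quad (x\ne0),\label{G1}\\
G(x-w)&\ge c|x|^{-d}\quad (x\in\cone,\ |x|\ge C_1(1+|w|)).\label{G2}
\end{align}
In addition, the total slip field $\mu\ge0$ of an event obeys
\begin{equation}
(\mu,A\mu)\ge cS^2/\ell^d .\label{G3}
\end{equation}

\section{The probability that an event remains localized}
\label{tools}

\subsection{Balance of energy and strain}

The elastic energy is $U=\frac12(\gamma-u,A(\gamma-u))\ge N\bar\sigma^2/2$. Adding a slip field $\mu$ to a state of stress $\sigma$ lowers it by
\begin{equation}
(\mu,\sigma)-\tfrac12(\mu,A\mu).\label{dU}
\end{equation}
For one sweep this is at least $(y_0-\delta_+/2)\sum_x\mu_x$, since $\hat A\le1$. The energy drop in an event therefore satisfies
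\begin{equation}
\Delta U\ge cS.\label{US}
\end{equation}

Between events $dU/d\gamma=N\bar\sigma\le\sqrt{2NU}$. Hence $U\le N\gamma^2/2$ and $|\bar\sigma|\le\gamma$ at all times, and the accumulated slip $N(\gamma-\bar\sigma)$ never exceeds $2N\gamma$. In particular every event terminates. If the thresholds are handed out from an independent sequence $Y_1,Y_2,\dots$, at most the first $n_\Gamma=\lceil CN\Gamma\rceil$ are used up to a strain $\Gamma\ge1$.

In a stable state each stress is below its threshold, so that $\E\bar\sigma(\Gamma)\le y+(n_\Gamma/N)\E(Y-y)_+$ for any $y$. Choose a constant $y$ for which the last term is at most $\Gamma/4$, and let $\Gamma_0=\max(1,4y)$. Then $\E\bar\sigma(\Gamma)\le\Gamma/2$. In terms of the rate of events $\lambda=\Gamma^{-1}\E\ev1$ we have shown that
\begin{equation}
N/2\le\lambda\av S\le2N.\label{balance}
\end{equation}

\subsection{The sites that can yield}

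By the history we mean the record of which sites have slipped, when, and by how much. It determines all the stresses. Let $\sigma_x^*$ be the largest stress that site $x$ has withstood with its present threshold. Given the history, the present thresholds are independent, and $Y_x$ has its original law conditioned on $Y_x>\sigma_x^*$. This follows by induction, both during loading and between sweeps. Each step compares every threshold with a number fixed by the history, and replaces the thresholds that fail by fresh ones.

During loading, site $x$ therefore becomes an epicenter at the rate
\[
a_x=h(\sigma_x)\,{\bf 1}\{\sigma_x=\sigma_x^*\}
\]
per unit strain. To allow for unbounded $h$, fix $H\ge1$ and set
\[
b_x=a_x{\bf 1}\{a_x\le H\},\qquad B=\sum_xb_x,
\]
and $\omega(H)=\Prob(h(Y)>H)$. If $h(y)>H$, then $\Prob(Y>y)<C/H$, because the density is bounded. Thus we always have
\begin{equation}
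\omega(H)\le C/H.\label{omega}
\end{equation}
For Weibull and Gaussian thresholds $\omega$ decays faster than any power. For bounded $h$ it vanishes at a constant $H$.

Call an event regular if the threshold of its epicenter satisfies $h(Y)\le H$. The expected number of other events is at most $n_\Gamma\omega(H)\le CN\Gamma\omega(H)$. Let $\Prob_z$ and $\E_z$ refer to an event that starts at $z$, given the preceding history. Summing over events by integrating their rate \cite{Bremaud}, we have for any $X\ge0$
\begin{equation}
\E\sum_{\rm regular}X=\E\int_0^\Gamma d\gamma\sum_zb_z\,\E_zX .\label{comp}
\end{equation}
With $X=1$ this gives
\begin{equation}
\overline B\equiv\frac1\Gamma\,\E\int_0^\Gamma B\,d\gamma\ge\lambda-CN\omega(H).\label{Bbar}
\end{equation}

Under $\Prob_z$ the thresholds of the sites $j\ne z$ keep their independent conditional laws. As $h$ is non-decreasing,
\begin{equation}
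\Prob_z(Y_j>\sigma_j+F)\le e^{-b_jF}\qquad(F\ge0).\label{surv}
\end{equation}
The same numbers $b_x$ thus control the start of events, Eq.~(\ref{comp}), and their spreading, Eq.~(\ref{surv}).

It follows that for all $t>0$ and $\rho\ge1$
\begin{equation}
\Prob_z(S\ge t,\ \ell\le\rho)\le e^{-ctW_z(\rho)},\label{cost}
\end{equation}
where
\[
W_z(\rho)=\sum_{x\in\cone,\ |x|\ge C_1\rho}b_{z+x}|x|^{-d}.
\]
Indeed, in such an event none of the sites $j=z+x$ in this sum slips, while by Eq.~(\ref{G2}) each ends with its stress raised by at least $ct|x|^{-d}$. Their initial thresholds must all exceed $\sigma_j+ct|x|^{-d}$. Multiplying the probabilities (\ref{surv}) gives Eq.~(\ref{cost}). The path taken during the event plays no role in this estimate.

\subsection{Counting pairs of sites}

Equation (\ref{cost}) is useful only if sites with $b_x>0$ lie in each other's cones. The following construction shows that they cannot avoid doing so. For each integer $1\le r\le\kappa L$ there is an even function $k_r\ge0$, supported in $\cone\cap\{|x|<r\}$, with
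\begin{gather}
k_r(x)\le Cr^{-1}(1+|x|)^{1-d},\label{k1}\\
\sum_{z,j}k_r(j-z)f_zf_j\ge\frac1N\Big(\sum_zf_z\Big)^2\label{k2}
\end{gather}
for every real field $f$.

To construct it, draw a slope $v$ uniformly from $[-\kappa,\kappa]^{d-1}$ and form the lattice segment $\Lambda_v=\{(i,\lfloor iv\rfloor):0\le i<r\}$. Let $k_r$ be the law of the difference $x$ of two points chosen independently and uniformly on this same segment. The left side of Eq.~(\ref{k2}) equals
\[
\E_v\sum_w\Big(\frac1r\sum_{y\in\Lambda_v}f_{w+y}\Big)^2,
\]
and the Cauchy--Schwarz inequality in $w$ gives the right side. The coordinate $x_1$ is independent of $v$ and takes each value with probability at most $1/r$. Moreover $|x_\perp-x_1v|<1$, which gives the support and shows that $|x|=|x_1|$. For $x_1\ne0$, a prescribed $x_\perp$ confines $v$ to a cube of side $2/|x_1|$. This proves Eq.~(\ref{k1}).

We shall also add scales. If $K$ is the sum of $k_r$ over $J$ distinct powers of two, all at least $r_1$, then Eq.~(\ref{k1}) gives
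\begin{equation}
K(x)\le\frac{C}{(1+|x|)^{d}},\qquad\sum_{|x|\le\rho}K(x)\le\frac{C\rho}{r_1}\label{K}
\end{equation}
for $\rho\ge1$. These bounds do not depend on $J$, whereas the right side of Eq.~(\ref{k2}) is multiplied by $J$.

\section{System-size dependence of the mean event}
\label{mean}

\subsection{System-size dependence of the mean extent}

Our first result is that events cannot be small on average in both size and extent. There is a constant $c_0>0$ such that, for every $H\ge1$ with $\omega(H)\av S\le c_0$,
\begin{equation}
\boxed{\av\ell\,\av S\ge cL/H}\ .\label{R1}
\end{equation}
For bounded $h$ this says $\av\ell\av S\ge cL$, with no further condition.

To prove it, fix a history and an epicenter $z$. Since $S\ge\delta_-$, Eq.~(\ref{cost}) implies
\[
\E_z\ell=1+\sum_{\rho\ge1}\Prob_z(\ell>\rho)\ge1+c\sum_{\rho\ge1}\min\{1,W_z(\rho)\}.
\]
The bound $b_x\le H$ gives $W_z(\rho)-W_z(\rho+1)\le CH/\rho$. If $\rho_*$ is the first positive integer with $W_z(\rho_*)\le1$, then
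\begin{align*}
\sum_{\rho<\rho_*}W_z(\rho)&\le\sum_{\rho<\rho_*}\Big(1+CH\sum_{\rho\le i<\rho_*}\frac1i\Big)\\
&=(1+CH)(\rho_*-1).
\end{align*}
Removing the minimum thus costs at most a factor $CH$, and $\sum_\rho W_z(\rho)\le CH\,\E_z\ell$. A point $x$ appears in $\lfloor|x|/C_1\rfloor$ of the sums $W_z(\rho)$. The points with $|x|<C_1$ have total weight at most $CH$, and $\E_z\ell\ge1$. Therefore
\[
\sum_{x\in\cone}b_{z+x}(1+|x|)^{1-d}\le CH\,\E_z\ell .
\]
Now use Eqs.~(\ref{k1}) and (\ref{k2}) with $r=\lfloor\kappa L\rfloor$ and $f=b$:
\[
\frac{B^2}{N}\le\frac{CH}{L}\sum_zb_z\,\E_z\ell .
\]
This holds for every history. By Eq.~(\ref{comp}) and Jensen's inequality, $\lambda\av\ell\ge cL\overline B^2/(HN)$. For small $c_0$, Eqs.~(\ref{balance}) and (\ref{Bbar}) give $\overline B\ge\lambda/2$. Hence $\av\ell\ge cL\lambda/(HN)$, and Eq.~(\ref{balance}) completes the proof.

\subsection{System-size dependence of the drops in stress and energy}

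Equation (\ref{R1}) would allow events made of a few widely separated slips. We now show that their mean size diverges too. For all the threshold laws of Subsect.~\ref{model},
\begin{equation}
\boxed{\av S=N\av{\Delta\sigma}\ge c\,\frac{\ln L}{\ln\ln L}}\ ,\label{R2}
\end{equation}
and by Eq.~(\ref{US}) the same bound holds for $\av{\Delta U}$.

Take $H=\ln L$. Let $M=2^m$ satisfy $(\ln L)^3\le M<2(\ln L)^3$, and let $J$ be the largest integer with $M^{4J+3}\le\kappa L$. Then $Jm$ is of order $\ln L$. We claim that, for a sufficiently large constant $C_2\ge1$, every history with
\[
p\equiv B/N\ge C_2/\ln L
\]
satisfies
\begin{equation}
\sum_zb_z\,\E_zS\ge cJB.\label{claim}
\end{equation}
Granting this, every history obeys
\[
B\le\frac{C_2N}{\ln L}+\frac CJ\sum_zb_z\,\E_zS .
\]
Equations (\ref{balance})--(\ref{Bbar}) then give $\lambda\le CN/J$, and hence $\av S\ge cJ$, which is Eq.~(\ref{R2}). The claim is proved in three steps.

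\emph{A set of sites with neighbors on many scales.} For $1\le i\le J$ put $\rho_i=M^{4i}$. Let $K_i$ be the sum of $k_r$ over the $m$ powers of two in $(M\rho_i,M^2\rho_i]$, set to zero for $|x|<\rho_i$. For a set $Z$ write $b(Z)=\sum_{z\in Z}b_z$. By Eqs.~(\ref{k2}) and (\ref{K}),
\begin{equation}
\sum_{z,j\in Z}K_i(j-z)b_zb_j\ge\frac{m\,b(Z)^2}N-\frac{CH}Mb(Z).\label{block}
\end{equation}

Start with $X=\{z:b_z>0\}$. Call the scale $i$ poor for $z\in X$ if $\sum_{j\in X}K_i(j-z)b_j<pm/20$, and rich otherwise. As long as some site has at least $J/2$ poor scales, remove one such site from $X$.

Let $Z_i$ consist of the removed sites for which $i$ was poor at the time of removal. Counting each pair from its earlier member bounds the left side of Eq.~(\ref{block}) for $Z_i$ by $pm\,b(Z_i)/10$. Thus $b(Z_i)/N\le p/10+CH/(Mm)\le p/8$ for large $L$. Each removed site lies in at least $J/2$ of the $Z_i$, so the removed weight is at most $B/4$. The final set $X$ has $b(X)\ge3B/4$, and each of its sites has more than $J/2$ rich scales.

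\emph{A small event loads this set strongly.} Consider an event that starts at $z_0\in X$ and has $n\le J/4$ slips. Let $n'\ge1$ be the number of distinct sites of $X$ that slip, and $F_j$ the final stress increment at $j$. Call a pair $(z,i)$ free if $z\in X$ slips, $i$ is rich for $z$, and no slip occurs in the shell
\[
\rho_i/M<|w-z|\le M^3\rho_i .
\]
The shells around $z$ are disjoint, so each of the $n'$ sites belongs to at least $J/4$ free pairs.

Suppose that $(z,i)$ is free and $K_i(j-z)>0$. Then $j$ lies in the shell and does not slip. By Eq.~(\ref{G2}), each slip within $\rho_i/M$ of $z$ adds at least $c|j-z|^{-d}$ to $F_j$. The remaining slips are farther than $(M-1)|j-z|$ from $j$. By Eq.~(\ref{G1}) they subtract at most $CnM^{-d}|j-z|^{-d}$, and $nM^{-d}\to0$. Hence
\[
F_j\ge c\,n_{\rm in}|j-z|^{-d},
\]
where $n_{\rm in}$ counts the slipped sites within $\rho_i/M$ of $z$.

If a free pair $(z',i')$ also has $K_{i'}(j-z')>0$, then $z'$ is one of these $n_{\rm in}$ sites. Otherwise $|z-z'|$ would be within a factor of two of $|j-z'|$, placing the slipped site $z$ in shell $i'$ of $z'$. Furthermore $i'$ is fixed by $z'$ and $j$, and $K_{i'}(j-z')\le C|j-z|^{-d}$. Therefore $F_j\ge c\sum K_{i'}(j-z')$, the sum running over all free pairs. Summing over $j\in X$ with weights $b_j$,
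\[
\Phi\equiv\sum_{j\in X,\ {\rm not\ slipped}}b_j(F_j)_+\ge c\,n'Jpm\ge4n',
\]
where the last inequality fixes $C_2$.

\emph{Such loading is rarely survived.} After each sweep all sites are tested against their thresholds. For $j\in X\setminus\{z_0\}$, let $g_j$ be $b_j$ times the largest stress increment it has received so far in the event, starting from $g_j=0$. Give $j$ a weight, initially one. At a test where $g_j$ has increased by $t\ge0$, multiply the weight by $e^{t/2}$ if $j$ survives. If $j$ fails, multiply the weight by $1/2$ and freeze it.

As in Eq.~(\ref{surv}), the conditional probability of survival is at most $e^{-t}$. The mean multiplier is therefore at most
\[
e^{-t/2}+\tfrac12(1-e^{-t})=1-\tfrac12(1-e^{-t/2})^2\le1 .
\]
Tests at different sites are conditionally independent, so the final product of the weights has mean at most one. When $n\le J/4$ this product is at least $2^{1-n'}e^{\Phi/2}\ge e^2$. Markov's inequality gives $\Prob_{z_0}(n\le J/4)\le e^{-2}$. Thus $\E_{z_0}S\ge cJ$ for all $z_0\in X$, which proves Eq.~(\ref{claim}).

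\section{System-size dependence of the events that carry the flow}
\label{flow}

One could still imagine that localized events carry most of the plastic strain, with rare large events accounting for the growing averages. This is excluded by the following bound. For all $H\ge1$, $s>0$ and $0<\varepsilon<1$,
\begin{equation}
\boxed{\phi\Big[\ell S\le\frac{\varepsilon L}H,\ S\le s\Big]\le\frac C{\ln(1/\varepsilon)}+Cs\,\omega(H)}\ .\label{R3}
\end{equation}
For bounded $h$ we can take $H$ constant and $s\to\infty$. After adjusting $C$ we obtain $\phi[\ell S\le\varepsilon L]\le C/\ln(1/\varepsilon)$.

For the proof we may assume that $\varepsilon$ is below a small constant, since $\phi\le1$. We may also assume $\varepsilon L\ge\delta_-$, since otherwise no event qualifies. Let $K$ be the sum of $k_r$ over the powers of two $r\ge1$ in $[\varepsilon L,\kappa L]$. Their number is $J\ge c\ln(1/\varepsilon)$. Put $R=\varepsilon L/H$, fix a history, and define
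\[
D_z=\sum_xK(x)b_{z+x},\qquad\chi_z=\E_z\big[S\,{\bf 1}\{\ell S\le R\}\big].
\]

An event with $S\ge t$ and $\ell S\le R$ has $\ell\le R/t$, which is possible only if $t\le R$. By Eq.~(\ref{K}), the points with $|x|<C_1R/t$ contribute at most $CHR/(t\varepsilon L)=C/t$ to $D_z$. The other points contribute at most $CW_z(R/t)$. Equation (\ref{cost}) then gives
\[
\Prob_z(S\ge t,\ \ell S\le R)\le Ce^{-ctD_z}.
\]
Integration over $t$ yields
\begin{equation}
\chi_zD_z\le C.\label{chiD}
\end{equation}

A site can thus produce much localized slip only if it has few partners in its cone. To sum over sites we weight them accordingly, in the spirit of the inverse-degree weights in the Caro--Wei bound of graph theory \cite{AS}. Apply Eq.~(\ref{k2}) to $f_z=b_z\chi_z$, and use the evenness of $K$ together with $2\chi_z\chi_j\le\chi_z^2+\chi_j^2$:
\begin{align*}
\frac JN\Big(\sum_zb_z\chi_z\Big)^2&\le\sum_{z,j}K(j-z)\,b_zb_j\chi_z\chi_j\\
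&\le\sum_zb_z\chi_z^2D_z\le C\sum_zb_z\chi_z .
\end{align*}
Hence $\sum_zb_z\chi_z\le CN/J$ for every history. By Eq.~(\ref{comp}), the regular events with $\ell S\le R$ have expected total slip at most $CN\Gamma/J$. The irregular events with $S\le s$ add at most $CN\Gamma s\,\omega(H)$. Dividing by $\E\ev S\ge N\Gamma/2$ proves Eq.~(\ref{R3}).

\section{Power laws for the spanned volume}
\label{power}

We finally eliminate $S$, leaving statements about the positions of the slipped sites alone. Set
\[
a_*=\frac1{d+1}
\]
if $\omega$ decays faster than any power, as for exponential, Weibull and Gaussian thresholds. For the remaining laws, including the uniform one, set $a_*=1/(2d+1)$. Then for every $0<a<a_*$,
\begin{equation}
\boxed{\av{\ell^d}\ge cN^a,\qquad\phi[\ell^d\le N^a]\le\frac C{\ln N}}\ ,\label{R4}
\end{equation}
where the constants and $L_0$ may now depend on $a$.

The extra ingredient is that a region of given extent can release only a limited amount of slip. Apply Eq.~(\ref{dU}) to a whole event, and let $y$ be the largest initial threshold among its slipped sites. Since $\Delta U\ge0$, we have $(\mu,A\mu)\le2(\mu,\sigma)\le2yS$. With Eq.~(\ref{G3}) this gives $S\le C_3y\,\ell^d$ for a constant $C_3$.

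A non-decreasing hazard rate implies a tail that decays at least exponentially. We can therefore choose $y_*=C\ln L$ with $\E(Y-y_*)_+\le N^{-2}$. Each threshold fails at most once and $\ell^d\le N$, so
\begin{equation}
\E\ev\big(S-C_3y_*\ell^d\big)_+\le C_3Nn_\Gamma N^{-2}\le C\Gamma .\label{excess}
\end{equation}
This is at most a fraction $C/N$ of the expected total slip. In particular,
\begin{equation}
\av S\le C\av{\ell^d}\ln L.\label{SV}
\end{equation}

If $\av S\ge N^{a_*}$, the first bound in Eq.~(\ref{R4}) follows from Eq.~(\ref{SV}). Otherwise we use Eq.~(\ref{R1}). For rapidly decaying $\omega$ the choice $H=L^\eta$ is admissible for any fixed $\eta>0$ and large $L$, and gives $\av\ell\ge cL^{1-da_*-\eta}=cL^{a_*-\eta}$. In the other case Eq.~(\ref{omega}) allows $H=CN^{a_*}$, giving $\av\ell\ge cL^{1-2da_*}=cL^{a_*}$. The inequality $\av{\ell^d}\ge\av\ell^d$ finishes both cases.

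For the second bound let $s=2C_3y_*N^a$. By Eq.~(\ref{excess}), events with $\ell^d\le N^a$ and $S>s$ carry a fraction at most $C/N$ of the plastic strain. Those with $S\le s$ have $\ell S\le sL^a$. We apply Eq.~(\ref{R3}) with $\varepsilon=HsL^{a-1}$, taking $H=L^\eta$ for rapidly decaying $\omega$ and $H=sL^\eta$ otherwise. In both cases $s\,\omega(H)\le CL^{-\eta}$. Since $a<a_*$, we also have $\varepsilon\le L^{-\eta}$ for small $\eta$ and large $L$. This proves Eq.~(\ref{R4}).

\section{Summary and conclusions}
\label{summary}

The non-locality that Lerner and Procaccia \cite{LP} inferred from finite samples holds for arbitrarily large systems in the elasto-plastic lattice model, in both two and three dimensions. The mean energy drop diverges, Eq.~(\ref{R2}). The product of size and extent is at least of order $L$ for a bounded hazard rate, both for the means, Eq.~(\ref{R1}), and for the events that carry the flow, Eq.~(\ref{R3}). The volume spanned by the slipped sites grows at least as a power of $N$, and events below that scale carry a vanishing share of the plastic strain, Eq.~(\ref{R4}). None of these statements assumes a form for $P(x)$ or neglects spatial correlations.

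There is also a consequence for the pseudogap. The rate $a_x$ is the conditional density of $Y_x-\sigma_x$ at zero, so $\lambda/N$ is the strain-averaged value of $P(0)$. Equations (\ref{balance}) and (\ref{R2}) show that it is at most $C\ln\ln L/\ln L$. It must therefore vanish in the thermodynamic limit, in agreement with the decreasing plateaus of \cite{TVM,FJ,KRR}.

The bounds are weaker than the measured scaling laws, and we do not expect them to be sharp. We have proved neither $\alpha>0$ nor $\alpha<1$. Our power law concerns the spanned volume, which can greatly exceed the number of slipped sites, so the closeness of $a_*=1/3$ to the measured two-dimensional $\alpha$ is not a derivation of the latter. The proofs use random thresholds, slips of one sign, and the rule that an unstable site always slips. Extending them to particle systems would require an analog of Eq.~(\ref{surv}).

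\appendix
\section{Properties of the lattice kernel}

We use the standard dyadic estimates for Fourier multipliers \cite{Stein}. Let $\hat A_0$ be the homogeneous function obtained from Eq.~(\ref{symbol}) by replacing $Q_i$ with $q_i^2$, and let $G_0$ be minus its inverse Fourier transform on $\mathbb R^d$. With $r$ the Euclidean distance, away from the origin
\begin{align*}
G_0&=-\frac1{2\pi}\partial_1^2\partial_2^2\,(r^2\ln r)&&(d=2),\\
G_0&=\frac1{2\pi}\partial_1^2\partial_2^2\,r+\frac1{4\pi}\partial_3^2\frac1r&&(d=3).
\end{align*}
These functions are smooth and homogeneous of degree $-d$. On the $x_1$ axis they equal $1/(\pi r^2)$ and $3/(4\pi r^3)$ respectively.

The function $\hat A$ is smooth and periodic away from $q=0$. Near that point its derivatives of order $n$ are $O(|q|^{-n})$, and those of $\hat A-\hat A_0$ are $O(|q|^{2-n})$. Split it by a smooth partition of unity into pieces with $|q|$ of order $k=2^{-i}$. Integration by parts bounds the transform of each piece by $C_nk^d(1+k|x|)^{-n}$, for any $n$.

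For $\hat A-\hat A_0$ there is an extra factor $k^2$, and the sum over $k$ is $O(|x|^{-d-2})$. The parts of $\hat A$ and $\hat A_0$ away from $q=0$ have integrable derivatives of high order, so their transforms decay faster than any power. The kernel of the infinite lattice is thus $G_0+O(|x|^{-d-2})$.

To pass to the periodic lattice, separate smoothly the part of the multiplier with $|q|\le1/L$. The only allowed wave vector there is zero, so this part contributes $O(L^{-d})$ to both kernels. For each remaining piece, Poisson summation adds the periodic images. When $|x|\le L/2$ these total at most
\[
C\sum_{w\in\mathbb Z^d\setminus\{0\}}k^d(kL|w|)^{-d-1}\le CL^{-d}(kL)^{-1}.
\]
Summing over dyadic $k\ge c/L$ gives
\[
G(x)=G_0(x)+O(|x|^{-d-2})+O(L^{-d}).
\]

Equation (\ref{G1}) follows at once. For a sufficiently small $\kappa$ and a sufficiently large constant $r_0$, we also get $G(x)\ge c|x|^{-d}$ whenever $|x_\perp|\le3\kappa|x_1|$ and $r_0\le|x|\le2\kappa L$. For large $C_1$ the point $x-w$ in Eq.~(\ref{G2}) lies in this region, which proves that equation.

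For Eq.~(\ref{G3}), place the epicenter at the origin and write $(\mu,A\mu)=N^{-1}\sum_q\hat A(q)|\hat\mu(q)|^2$. If all $|q_i|\le1/(d\ell)$, then $|q\cdot x|\le1$ on the support of $\mu$, and $|\hat\mu(q)|\ge S\cos1$. We have $\hat A\ge c$ at $q=0$ and on the cube where all $q_i\in[1/(2d\ell),1/(d\ell)]$. Together these supply at least $1+\lfloor L/(4\pi d\ell)\rfloor^d\ge cN/\ell^d$ wave vectors, and Eq.~(\ref{G3}) follows.

\end{document}
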